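\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathrm Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bW}{\mathbf W}
\newcommand{\bN}{\mathbf N}
\newcommand{\bg}{\mathbf g}
\newcommand{\br}{\mathbf r}
\newcommand{\bS}{\bm\Sigma}
\newcommand{\bG}{\bm\Gamma}
\newcommand{\bD}{\bm\Delta}
\newcommand{\bnu}{\bm\nu}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
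\allowdisplaybreaks

\begin{document}
\title{Exact Third-Order Asymptotics for the Gaussian Gray--Wyner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a bounded remainder, the minimal length of the common message in the Gray--Wyner problem for a bivariate Gaussian source under quadratic distortion and a joint excess-distortion constraint. The result holds at every boundary rate tuple with positive common rate. It sharpens the second-order theorem of Zhou and Yu (2026), whose remainder is $o(\sqrt n)$. On the curved part of the boundary, with positive private rates, the third-order term is $(1+\frac{\lambda_1+\lambda_2}{2})\log n$, where $\lambda_1,\lambda_2$ are the supporting weights. It is $\log n$ on the sum-rate face and $\frac12\log n$ where one weight vanishes. The main step is in the converse: a heat-kernel inequality for unions of $M$ equal balls, which reduces their effective volume by the factor $\sqrt{1+\log M}$. We also find the second-order region at the one remaining boundary tuple, whose common rate is zero.
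\end{abstract}

\section{Introduction}
Shannon's rate-distortion function~\cite{shannon} is the optimal compression rate in the limit of large blocklength $n$. When a fixed excess-distortion probability is allowed, the next term of the optimal message length has order $\sqrt n$~\cite{ik,kv}. For point-to-point (P2P) coding, the term after that was settled only recently. It equals $\frac12\log n+O(1)$, by Tan~\cite{tan} for discrete sources and by the bounds of Mahmood~\cite{mahmood} for Gaussian sources.

In the network of Gray and Wyner~\cite{gw}, two correlated sources are described to two receivers by one common message and two private messages. For discrete sources, the second-order region is due to Watanabe~\cite{watanabe} and to Zhou, Tan and Motani~\cite{ztm}. For bivariate Gaussian sources, Yu~\cite{yu} computed the first-order region, and Liu, Courtade, Cuff and Verd\'u~\cite{liu} proved a second-order converse. Zhou and Yu~\cite{zy} then proved matching achievability at all boundary tuples with positive common rate; see also Cao~\cite{cao}. They listed the third-order term and the case of zero common rate as open problems.

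The obstacle at third order is the converse. A common message selects a product of two sets, each a union of distortion balls. The converse of~\cite{liu} uses only the volumes of these sets. This is too little information, because small balls cannot fill a large ball without waste, and the waste is visible at order $\log n$.

\subsection{Main Contributions}
Theorem~\ref{thm:main} gives the third-order term, with remainder $O(1)$, over the whole range of the main theorem of~\cite{zy}. This includes zero private rates and the interfaces between regimes. In contrast to the P2P case, the coefficient of $\log n$ takes a continuum of values and is discontinuous along the boundary. Theorem~\ref{thm:zero} gives the second-order region at zero common rate, which completes the second-order description of the boundary.

For achievability, we use one superposition code for all empirical covariances, so no type has to be transmitted. For the converse, we prove the heat-kernel inequality in Proposition~\ref{prop:balls} and combine it with an anti-concentration bound on product sets.

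\subsection{Other Related Works}
Chen, Effros and Kostina~\cite{cek} found the third-order Slepian--Wolf region, and Fan~\cite{fan} found logarithmic redundancy coefficients for variable-length P2P coding.

Several of our steps have precedents. The Gaussian common codebook and its analysis under the posterior law come from~\cite{zy}, and spherical codebooks are used in~\cite{kv}. We follow~\cite{mahmood,tan} in averaging the random coding bound without truncation, and~\cite{tan} in keeping the quadratic remainder inside the normal approximation. The change of measure in the converse is that of~\cite{liu}, with the exponential weight retained as in~\cite{ppv,tan}. Lemma~\ref{lem:anti} is a continuous relative of the inner-product bounds in~\cite{cr,ry} and of the marginal density bounds in~\cite{dpp}, and its proof uses the same devices of nearly orthogonal samples and random determinants. A gain of a square root of a logarithm also occurs, in a different inequality, in the work of Eldan and Lee~\cite{el} and Lehec~\cite{lehec}.

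\subsection{Organization for the Rest of the Paper}
Section~\ref{sec:form} sets up the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the two halves of Theorem~\ref{thm:main}, Section~\ref{sec:zero} proves Theorem~\ref{thm:zero}, and Section~\ref{sec:end} concludes. The appendices contain the remaining proofs.

\subsection*{Notation}
Logarithms are to base $e$, and $\Q$ is the standard Gaussian tail function. The index $j$ ranges over $\{1,2\}$. We write $\norm\cdot$ for the Euclidean or Frobenius norm, $\norm\cdot_q$ for the $L^q(\R^n)$ norm, and $|A|$ for volume or, for finite sets, cardinality. The closed ball with center $z$ and radius $\varrho$ is $\cB(z,\varrho)$, and its volume in $\R^k$ is $v_k(\varrho)$. Positive constants $c,C$ may change between occurrences. They depend only on parameters declared fixed, never on $n$, the message sizes or the code. In Sections~\ref{sec:ach}--\ref{sec:zero}, $n$ is sufficiently large. For fixed $D>0$, Stirling's formula gives
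\begin{equation}\label{eq:vol}
v_n(\sqrt{nD})\asymp n^{-1/2}(2\pi eD)^{n/2},\qquad v_{n-1}(\sqrt{nD})\le Cv_n(\sqrt{nD}),
\end{equation}
where $\asymp$ denotes equality up to absolute constant factors.

\section{Problem Formulation and Existing Results}\label{sec:form}
\subsection{System Model and Definitions}
Scale both sources to unit variance, and fix $\rho,D_1,D_2\in(0,1)$. The source block $\bX\in\R^{2\times n}$ has rows $X_1,X_2$ and i.i.d.\ columns with law $\mathcal N(0,\bS)$, where $\bS=\left[\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right]$. Let $P$ be the law of $\bX$.

An $(n,M_0,M_1,M_2)$-code maps $\bX$ to messages $(m_0,m_1,m_2)$ from alphabets of sizes $M_0,M_1,M_2$. Decoder $j$ computes $\hat X_j$ from $(m_0,m_j)$. The code succeeds if $\norm{X_j-\hat X_j}^2\le nD_j$ for both $j$. Let $\eps^*(n,M_0,M_1,M_2)$ be the infimum of the failure probability, and let $M_0^*(n,M_1,M_2,\eps)$ be the least $M_0$ for which some code has failure probability at most $\eps$.

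Call $A_1\times A_2$ a \emph{decoding rectangle} if each $A_j\subset\R^n$ is a union of $M_j$ balls of radius $\sqrt{nD_j}$. The success set of a code lies in a union of $M_0$ decoding rectangles. Conversely, every such union is the success set of a code, since all three messages may depend on both sources.

\subsection{Existing First-Order Asymptotics}
A \emph{boundary tuple} $\br^*=(R_0^*,R_1^*,R_2^*)$ is a Pareto-minimal point of the closure of the set of rates achievable with vanishing failure probability. Put
\[
N_j:=D_je^{2R_j^*},\qquad \nu_j:=\sqrt{1-N_j},\qquad \bnu:=(\nu_1,\nu_2)\tp .
\]
We recall the classification in~\cite[Theorem~3 and Corollary~2]{yu} and~\cite[Lemmas~2, 3 and Appendix~B]{zy}. The only boundary tuple with $R_0^*=0$ has $N_1=N_2=1$. If $R_0^*>0$, then $N_1,N_2<1$, and the region has a supporting plane at $\br^*$ with normal $(1,\lambda_1,\lambda_2)$. Up to exchanging the sources, one of the following holds.
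\begin{enumerate}
\item \emph{Curved regime:} $\nu_1\nu_2<\rho<\min\{\nu_1/\nu_2,\nu_2/\nu_1\}$. Then $R_0^*=\frac12\log\frac{\det\bS}{\det(\bS-\bnu\bnu\tp)}$ and
\[
\lambda_1=\frac{1-ru}{1-r^2},\quad \lambda_2=\frac{1-r/u}{1-r^2},\quad\text{where}\quad
r:=\frac{\rho-\nu_1\nu_2}{\sqrt{N_1N_2}},\quad u:=\frac{\nu_2\sqrt{N_1}}{\nu_1\sqrt{N_2}}.
\]
\item \emph{Sum-rate regime:} $\rho\le\nu_1\nu_2$. Then $R_0^*=\frac12\log\frac{\det\bS}{N_1N_2}$ and $(\lambda_1,\lambda_2)=(1,1)$.
\item \emph{One-source regime:} $\nu_2\le\rho\nu_1$. Then $R_0^*=\frac12\log\frac1{N_1}$ and $(\lambda_1,\lambda_2)=(1,0)$.
\end{enumerate}
The curved regime is the interior of the set $\mathcal P_1$ of~\cite{zy}. Its interfaces belong to the other two regimes. Define
\[
\mu:=\lambda_1+\lambda_2-1,\qquad V:=(1+\mu^2)/2 .
\]

\subsection{Existing Second-Order Asymptotics}
For $\eps\in(0,1)$, let $\mathcal L(\br^*,\eps)$ be the closure of the set of $(L_0,L_1,L_2)$ for which there are codes with $\log M_i\le nR_i^*+L_i\sqrt n+o(\sqrt n)$, $i=0,1,2$, and failure probability at most $\eps+o(1)$. For $R_0^*>0$, Zhou and Yu~\cite[Theorem~6]{zy} proved that $\mathcal L(\br^*,\eps)$ is given by
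\begin{equation}\label{eq:zy}
L_0+\lambda_1L_1+\lambda_2L_2\ge\sqrt V\,\Q^{-1}(\eps),\qquad L_j\ge0\ \text{ if }R_j^*=0 .
\end{equation}

\section{Third-Order Asymptotics}\label{sec:main}
\subsection{Preliminaries}
Fix a boundary tuple $\br^*$ and $L>0$. We consider all positive integers $M_1,M_2$ with
\begin{equation}\label{eq:window}
|\log M_j-nR_j^*|\le L\sqrt n ,
\end{equation}
and define
\begin{equation}\label{eq:defs}
\ell_j:=1+\log M_j,\qquad \tau_j:=\log M_j-nR_j^*-\tfrac12\log\ell_j,\qquad \psi_j(y):=\frac{\norm y^2-nN_j}{2N_j}.
\end{equation}

Suppose now that $R_0^*>0$. In the one-source regime, we lower $D_2$ until $\nu_2=\rho\nu_1$. This leaves $R_0^*,\lambda_1,\lambda_2$ unchanged. It is harmless, because a code for the lower distortion level also works for the original one, and our converse in this regime ignores decoder~2.

Let $\bN:=\diag(N_1,N_2)$ in the sum-rate regime, and $\bN:=\bS-\bnu\bnu\tp$ otherwise. Define
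\[
\bG:=\bN^{-1}-\diag\Big(\frac{\lambda_1}{N_1},\frac{\lambda_2}{N_2}\Big),\qquad
\bg:=\frac{\bS^{-1}-\bG}2,\qquad
T(\bx):=\tr\big(\bg(\bx\bx\tp-n\bS)\big).
\]
Thus $T$ is the centered sum of the tilted information densities of~\cite{zy}. Let $p_{\bS}$ and $p_{\bN}$ be the densities of blocks with i.i.d.\ columns of laws $\mathcal N(0,\bS)$ and $\mathcal N(0,\bN)$.

\begin{lemma}\label{lem:alg}
The following claims hold.
\begin{enumerate}
\item We have $0\prec\bN\preceq\bS$, and $\bnu$ lies in the range of $\bS-\bN$. If all columns of $\mathbf w\in\R^{2\times n}$ lie in this range, then
\begin{equation}\label{eq:lr}
\frac{p_{\bN}(\bx-\mathbf w)}{p_{\bS}(\bx)}=\exp\Big\{nR_0^*+T(\bx)-\sum_j\lambda_j\psi_j(x_j-w_j)\Big\}.
\end{equation}
\item The variable $T(\bX)$ has mean zero and variance $nV$.
\item In the curved regime, $\lambda_1,\lambda_2,\mu\in(0,1)$, $g_{12}\neq0$, and there is $t>0$ such that
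\begin{equation}\label{eq:t}
z\tp\bG z=\frac1t\Big(\frac{z_1}{\nu_1}-\frac{z_2}{\nu_2}\Big)^2\quad(z\in\R^2),\qquad \frac{N_j}{\nu_j^2}=\frac{t\lambda_j(1-\lambda_j)}\mu .
\end{equation}
In the sum-rate regime, $\bG=0$ and $g_{12}\ne0$. In the one-source regime, $T(\bx)=(\norm{x_1}^2-n)/2$.
\end{enumerate}
\end{lemma}
Lemma~\ref{lem:alg} is proved in Appendix~\ref{app:alg}.

Let $\bD:=(\bx\bx\tp-n\bS)/\sqrt n$. Under $P$, this is a normalized sum of i.i.d.\ three-dimensional vectors with nonsingular covariance and finite third moment. By~\cite[Theorem~1.1]{bentkus}, its probability of lying in any convex set is within $C/\sqrt n$ of that of its Gaussian limit. Hence, for a large constant $C_0$,
\begin{equation}\label{eq:typ}
\cT:=\{\bx:\norm\bD\le C_0\sqrt{\log n}\}\quad\text{satisfies}\quad P(\cT^c)\le C/\sqrt n .
\end{equation}

\begin{lemma}\label{lem:clt}
For fixed $C_1\ge0$ and all $y\in\R$, we have $\big|P\{T+C_1\norm\bD^2>y\}-\Q(y/\sqrt{nV})\big|\le C/\sqrt n$.
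\end{lemma}
\begin{proof}
Since $T=\sqrt n\tr(\bg\bD)$, the complementary event is a convex condition on $\bD$. We may therefore replace $\bD$ by its Gaussian limit. Then $T=\sqrt{nV}G_1$ and $\norm\bD^2\le C\norm G^2$ for a standard Gaussian $G\in\R^3$. With $y'=y/\sqrt{nV}$, the error is at most $\Pr\{G_1\le y'<G_1+C\norm G^2/\sqrt n\}$. Condition on $G_2,G_3$ and split according to $|G_1|\in[k,k+1)$. This bounds the error by $Cn^{-1/2}\sum_{k\ge0}((k+1)^2+2)e^{-k^2/2}$.
\end{proof}

\subsection{Main Results and Discussions}
For $R_0^*>0$, define
\begin{equation}\label{eq:theta}
\theta_j:=\begin{cases}
0,&\lambda_j=0,\\
\frac12\log n+\frac{\lambda_j}2\log(1+\log M_j),&0<\lambda_j<1,\\
\frac12\log n,&\lambda_j=1,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:Xi}
\Xi:=nR_0^*-\sum_j\lambda_j(\log M_j-nR_j^*)+\theta_1+\theta_2 .
\end{equation}

\begin{theorem}\label{thm:main}
Fix a boundary tuple with $R_0^*>0$, and fix $L>0$. For all $n$, all $M_0$, and all $M_1,M_2$ satisfying~\eqref{eq:window},
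\begin{equation}\label{eq:main}
\Big|\eps^*(n,M_0,M_1,M_2)-\Q\Big(\frac{\log M_0-\Xi}{\sqrt{nV}}\Big)\Big|\le\frac C{\sqrt n}.
\end{equation}
Consequently, for fixed $\eps\in(0,1)$ and uniformly under~\eqref{eq:window},
\begin{align}
&\log M_0^*(n,M_1,M_2,\eps)+\lambda_1\log M_1+\lambda_2\log M_2\nonumber\\
&\qquad=n(R_0^*+\lambda_1R_1^*+\lambda_2R_2^*)+\sqrt{nV}\,\Q^{-1}(\eps)+\theta_1+\theta_2+O(1).\label{eq:exp}
\end{align}
\end{theorem}
Expansion~\eqref{eq:exp} follows from~\eqref{eq:main} because $\Q^{-1}$ is locally Lipschitz, and it implies~\eqref{eq:zy}. Evaluating~\eqref{eq:theta} gives the following.

\begin{corollary}
Let $M_j=\lceil\exp(nR_j^*+L_j\sqrt n)\rceil$, with $L_j\ge0$ if $R_j^*=0$. Up to $O(1)$, the third-order term is $\frac12\log n$ in the one-source regime and $\log n$ in the sum-rate regime. In the curved regime it is
\[
(1+\kappa_1\lambda_1+\kappa_2\lambda_2)\log n,\qquad
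\kappa_j:=\begin{cases}1/2,&R_j^*>0,\\ 1/4,&R_j^*=0,\ L_j>0,\\ 0,&R_j^*=0,\ L_j=0.\end{cases}
\]
\end{corollary}

For example, take $D_1=D_2<1-\rho$ and $R_1^*=R_2^*$. As $R_0^*$ grows from $0$ to Wyner's common information $\frac12\log\frac{1+\rho}{1-\rho}$, the coefficient $1+\frac1{1+r}$ grows from $1+\frac1{1+\rho}$ to $2$. At that point it drops to $1$. For comparison, optimizing the threshold in the converse of~\cite{liu}, as specialized in~\cite[Section~V]{zy}, gives the term $\frac\mu2\log n$. In the curved regime with positive private rates, the true term is larger by $\frac32\log n$.

For the tuple with zero common rate, define for $k\in\R^2$
\[
\Omega(k):=\begin{cases}
\dfrac{k_1+k_2-2\rho\sqrt{k_1k_2}}{1-\rho^2},&k_1,k_2>0\text{ and }\rho^2<k_2/k_1<\rho^{-2},\\
\max\{k_1,k_2,0\},&\text{otherwise}.
\end{cases}
\]
This function is positively homogeneous, and it is nondecreasing and $1$-Lipschitz in each coordinate.

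\begin{theorem}\label{thm:zero}
Let $\br^*=(0,\frac12\log\frac1{D_1},\frac12\log\frac1{D_2})$ and $K_j:=\frac12(\norm{X_j}^2-n)+nR_j^*-\log M_j$. Under~\eqref{eq:window}, for all $M_0$,
\begin{equation}\label{eq:zero}
P\{\Omega(K)>\log M_0+C\log n\}-\frac C{\sqrt n}\le\eps^*\le P\{\Omega(K)>\log M_0-C\log n\}+\frac C{\sqrt n}.
\end{equation}
Consequently, if $(G_1,G_2)$ is centered Gaussian with variances $1/2$ and correlation $\rho^2$, then
\begin{equation}\label{eq:zeroregion}
\mathcal L(\br^*,\eps)=\big\{(L_0,L_1,L_2):L_0\ge0,\ \Pr\{\Omega(G_1-L_1,G_2-L_2)>L_0\}\le\eps\big\}.
\end{equation}
\end{theorem}

\section{Achievability Proof}\label{sec:ach}
\subsection{Coding Scheme}
For each $m_0$, draw a common codeword $\bW(m_0)\in\R^{2\times n}$ with i.i.d.\ columns of law $\mathcal N(0,\bS-\bN)$. For each $(m_0,m_j)$, draw a private codeword $U_j(m_0,m_j)$ uniformly from the sphere of radius $\sqrt n\sigma_j$, where
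\[
\sigma_j^2:=D_j(e^{2\ell_j/n}-1).
\]
All draws are independent. Decoder $j$ outputs $W_j(m_0)+U_j(m_0,m_j)$, and the encoder picks a successful message triple whenever one exists. The $M_0$ decoding rectangles are then i.i.d. Let $p(\bx)$ be the probability that a given one contains $\bx$.

\subsection{Private and Common Covering}
The first lemma holds at every boundary tuple, including the one with $R_0^*=0$.

\begin{lemma}\label{lem:private}
Suppose $\norm y^2\ge n(N_j-D_j/2)$ and $\psi_j(y)\le\tau_j+\sqrt{\ell_j}$. Then, for each $m_0$, some $U_j(m_0,m_j)$ lies within distance $\sqrt{nD_j}$ of $y$ with probability at least $c\min\{1,e^{\tau_j-\psi_j(y)}\}$.
\end{lemma}

Let $P_{\bW|\bx}$ be the posterior law of a common codeword, given that its sum with independent noise of density $p_{\bN}$ equals $\bx$. Its density with respect to the prior is~\eqref{eq:lr}.

\begin{lemma}\label{lem:local}
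Fix $L'>0$ and let $\bx\in\cT$. Under $P_{\bW|\bx}$, the law of $(\psi_1(x_1-W_1),\psi_2(x_2-W_2))$ dominates $cn^{-1}e^{-C\norm\bD^2}$ times Lebesgue measure on $[-L'\sqrt n,L'\sqrt n]^2$.
\end{lemma}
Both lemmas are proved in Appendix~\ref{app:cover}.

\subsection{Final Steps}
Fix $\bx\in\cT$. Given the common codeword, apply Lemma~\ref{lem:private} to the two independent private codebooks. Then change measure by~\eqref{eq:lr}. Since $|\tau_j|+\sqrt{\ell_j}\le C\sqrt n$, Lemma~\ref{lem:local} gives
\[
p(\bx)\ge ce^{-nR_0^*-T-C\norm\bD^2}\prod_j\frac1{\sqrt n}\int_{\tau_j-\sqrt n}^{\tau_j+\sqrt{\ell_j}}e^{\lambda_jz}\min\{1,e^{\tau_j-z}\}\,dz .
\]
The $j$-th integral is at least $ce^{\lambda_j\tau_j}$ times $\sqrt n$, $1$ or $\sqrt{\ell_j}$, according as $\lambda_j=0$, $0<\lambda_j<1$ or $\lambda_j=1$. In each case the $j$-th factor is at least $c\exp\{\lambda_j(\log M_j-nR_j^*)-\theta_j\}$. Thus, for some constant $C_1$,
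\[
p(\bx)\ge\exp\{-\Xi-T-C_1\norm\bD^2-C_1\}.
\]
Put $\gamma:=\log M_0-\Xi$, and let $\eta$ be an independent unit exponential variable. The failure probability, averaged over codebooks, is at most
\begin{align*}
\E\,e^{-M_0p(\bX)}=\Pr\{M_0p(\bX)<\eta\}
&\le P(\cT^c)+\Pr\{T+C_1\norm\bD^2>\gamma-C_1-\log\eta\}\\
&\le\Q\big(\gamma/\sqrt{nV}\big)+C/\sqrt n .
\end{align*}
The last step uses~\eqref{eq:typ}, Lemma~\ref{lem:clt}, the Lipschitz continuity of $\Q$, and $\E|\log\eta|<\infty$. This proves the upper bound on $\eps^*$ in~\eqref{eq:main}.

\section{Converse Proof}\label{sec:conv}
Define the measure $d\tilde P:=e^T\,dP$. Its density is $c_0^n\exp\{-\frac12\tr(\bG\bx\bx\tp)\}$ for a constant $c_0>0$. We will show that every decoding rectangle and every interval $I$ of length one satisfy
\begin{equation}\label{eq:key}
\tilde P\big((A_1\times A_2)\cap\cT\cap\{T\in I\}\big)\le Cn^{-1/2}e^{-\Xi}.
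\end{equation}
Given~\eqref{eq:key}, split $\{T>\gamma\}$ into unit intervals, where again $\gamma=\log M_0-\Xi$. Any code then succeeds with probability at most
\[
P(\cT^c)+P\{T\le\gamma\}+M_0\sum_{k\ge0}e^{-\gamma-k}Cn^{-1/2}e^{-\Xi}\le1-\Q\big(\gamma/\sqrt{nV}\big)+C/\sqrt n ,
\]
by~\eqref{eq:typ} and Lemma~\ref{lem:clt}. This is the lower bound on $\eps^*$ in~\eqref{eq:main}.

\subsection{Two Inequalities}
Let $\phi_s$ be the $\mathcal N(0,sI_n)$ density, $H_sf:=\phi_s*f$, and $\varphi_w(x):=e^{-\norm x^2/(2w)}$. For $0<b<a<1$, put
\[
\mathsf G_n(a,b,s):=\max_{w>0}\frac{\norm{H_s\varphi_w}_{1/b}}{\norm{\varphi_w}_{1/a}}.
\]
We have $H_s\varphi_w=(\frac w{w+s})^{n/2}\varphi_{w+s}$ and $\norm{\varphi_w}_{1/a}=(2\pi aw)^{an/2}$. The ratio is therefore proportional to $(w^{1-a}(w+s)^{b-1})^{n/2}$, and the maximum is attained at
\begin{equation}\label{eq:wstar}
w=s(1-a)/(a-b).
\end{equation}

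\begin{proposition}\label{prop:balls}
Fix $0<b<a<1$ and $s,D,\kappa>0$. Let $n\ge4$ and $M\le e^{\kappa n}$. Every union $A\subset\R^n$ of $M$ balls of radius $\sqrt{nD}$ satisfies
\[
\norm{H_s\one_A}_{1/b}\le C\,\mathsf G_n(a,b,s)\,n^{-(1-a)/2}\bigg(\frac{Mv_n(\sqrt{nD})}{\sqrt{1+\log M}}\bigg)^a .
\]
\end{proposition}
The sharp Young inequality~\cite{beckner,bl} gives only $\mathsf G_n(a,b,s)(Mv_n(\sqrt{nD}))^a$. The factor $n^{-(1-a)/2}$ is gained because $\one_A$ is an indicator. The factor $(1+\log M)^{-a/2}$ uses the geometry of the balls. The proof is in Appendix~\ref{app:balls}.

\begin{lemma}\label{lem:anti}
Suppose $g_{12}\ne0$, and fix $\kappa>0$. For $n\ge4$, bounded $f_1,f_2\ge0$ supported in $\cB(0,\sqrt{2n})$, and any interval $I$ of length one,
\[
\iint f_1(x_1)f_2(x_2)\one\{T\in I\}\,dx_1dx_2\le\frac C{\sqrt n}\norm{f_1}_1\norm{f_2}_1+e^{-\kappa n}\norm{f_1}_\infty\norm{f_2}_\infty .
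\]
\end{lemma}
Lemma~\ref{lem:anti} is proved in Appendix~\ref{app:anti}.

\subsection{Positive Supporting Weights}
We first show that
\begin{equation}\label{eq:rect}
\tilde P(A_1\times A_2)\le Ce^{-\Xi}.
\end{equation}
In the sum-rate regime, $\tilde P$ has the constant density $(2\pi e)^{-n}(\det\bS)^{-n/2}$. Hence~\eqref{eq:rect} follows from $|A_j|\le M_jv_n(\sqrt{nD_j})$ and~\eqref{eq:vol}.

In the curved regime, use the coordinates $y_j=x_j/\nu_j$. By~\eqref{eq:t}, $\tilde P$ has density $J_n\phi_t(y_1-y_2)$ for some $J_n>0$. Put $b_j:=\lambda_j-\mu/2$, so that $0<b_j<\lambda_j$ and $b_1+b_2=1$. The semigroup property and H\"older's inequality give, for $f_1,f_2\ge0$,
\begin{equation}\label{eq:holder}
\int f_1(y_1)f_2(y_2)\,d\tilde P=J_n\int(H_{t/2}f_1)(H_{t/2}f_2)\le J_n\prod_j\norm{H_{t/2}f_j}_{1/b_j}.
\end{equation}
To identify the constant, take
\[
f_j(y)=e^{-\lambda_j\psi_j(\nu_jy)}=e^{\lambda_jn/2}\varphi_{w_j}(y),\qquad w_j:=t(1-\lambda_j)/\mu .
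\]
The left side of~\eqref{eq:holder} is then $e^{-nR_0^*}$, by~\eqref{eq:lr} with $\mathbf w=0$. Equality holds in~\eqref{eq:holder}, since both functions $(H_{t/2}f_j)^{1/b_j}$ are proportional to $\varphi_{tb_1b_2/\mu}$. Moreover, $w_j$ is the maximizer~\eqref{eq:wstar} for $(a,b,s)=(\lambda_j,b_j,t/2)$. Therefore
\[
e^{-nR_0^*}=J_n\prod_j\mathsf G_n(\lambda_j,b_j,t/2)\,(2\pi eN_j/\nu_j^2)^{\lambda_jn/2}.
\]
Now take $f_j=\one_{A_j/\nu_j}$ in~\eqref{eq:holder}, and apply Proposition~\ref{prop:balls} with $D=D_j/\nu_j^2$. Using~\eqref{eq:vol} and $(D_j/N_j)^{n/2}=e^{-nR_j^*}$, we get
\[
\tilde P(A_1\times A_2)\le Ce^{-nR_0^*}\prod_jn^{-(1-\lambda_j)/2}\bigg(\frac{M_je^{-nR_j^*}}{\sqrt{n\ell_j}}\bigg)^{\lambda_j}=Ce^{-\Xi}.
\]
This proves~\eqref{eq:rect}.

It remains to gain the factor $n^{-1/2}$ in~\eqref{eq:key}. On $\cT$, both rows lie in $\cB(0,\sqrt{2n})$. In the sum-rate regime, Lemma~\ref{lem:anti} applies directly to the indicators of $A_j\cap\cB(0,\sqrt{2n})$. In the curved regime, write the kernel as a mixture of products:
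\[
e^{-\norm{x_1/\nu_1-x_2/\nu_2}^2/(2t)}=(\pi t/2)^{-n/2}\int_{\R^n}\prod_je^{-\norm{x_j/\nu_j-z}^2/t}\,dz .
\]
For each $z$, apply Lemma~\ref{lem:anti} to the two factors restricted to $A_j\cap\cB(0,\sqrt{2n})$. There they are at most $C^ne^{-\norm z^2/(2t)}$, so the result can be integrated over $z$. In both regimes, the left side of~\eqref{eq:key} is at most
\[
Cn^{-1/2}\tilde P(A_1\times A_2)+C_2^ne^{-\kappa n},
\]
where $C_2$ does not depend on $\kappa$. Since $\Xi=O(n)$, a large $\kappa$ together with~\eqref{eq:rect} gives~\eqref{eq:key}.

\subsection{A Zero Supporting Weight}
In the one-source regime, $T=(\norm{x_1}^2-n)/2$, and the $x_1$-marginal of $\tilde P$ has the constant density $(2\pi e)^{-n/2}$. Consider one ball $\cB(z,\sqrt{nD_1})$ of $A_1$. If $\bx\in\cT$ and $x_1$ lies in this ball, then $\norm z\le C\sqrt n$ and
\[
\ip{x_1}z\ge\norm{x_1}\big(\norm{x_1}-\sqrt{nD_1}\big)\ge cn .
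\]
So the coordinate of $x_1$ along $z$ is at least $c\sqrt n$. On each line parallel to $z$, the condition $T\in I$ thus confines $x_1$ to an interval of length $C/\sqrt n$. The left side of~\eqref{eq:key} is at most $(2\pi e)^{-n/2}M_1v_{n-1}(\sqrt{nD_1})\,C/\sqrt n$. By~\eqref{eq:vol} and $e^{-\Xi}=M_1D_1^{n/2}/\sqrt n$, this gives~\eqref{eq:key}. Theorem~\ref{thm:main} is proved, since small $n$ are absorbed in the constant.

\section{Proof for Zero Common Rate}\label{sec:zero}
\subsection{Converse}
For a decoding rectangle and $k\in\R^2$, let $E_j:=\{X_j\in A_j,\ K_j\ge k_j\}$. By~\eqref{eq:vol},
\[
P(E_j)\le e^{-k_j}\E\big[e^{K_j}\one_{A_j}(X_j)\big]=e^{-k_j}\frac{|A_j|}{M_j(2\pi eD_j)^{n/2}}\le e^{-k_j}.
\]
We claim that $P(E_1\cap E_2)\le e^{-\Omega(k)}$. This is clear in the second case of the definition of $\Omega$. In the first case we use hypercontractivity, in the manner of~\cite{ag}. Nelson's theorem~\cite{nelson} gives $P(E_1\cap E_2)\le P(E_1)^{a_1}P(E_2)^{a_2}$ whenever $a_j\in(0,1)$ and $(1-a_1)(1-a_2)\ge\rho^2a_1a_2$. The choice $a_j=(1-\rho\sqrt{k_{3-j}/k_j})/(1-\rho^2)$ meets this condition with equality, and $a_1k_1+a_2k_2=\Omega(k)$. This proves the claim.

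On $\cT$, the vector $k=(\lfloor K_1\rfloor,\lfloor K_2\rfloor)$ takes at most $n^2$ values, and $\Omega(k)\ge\Omega(K)-2$. A union bound over these values and the $M_0$ rectangles shows that success occurs together with $\cT\cap\{\Omega(K)>\log M_0+3\log n\}$ with probability at most $e^2/n$. This gives the lower bound in~\eqref{eq:zero}.

\subsection{Achievability}
Keep the private codebooks of Section~\ref{sec:ach}. Generate each common codeword as $W_j=\sqrt{2k_j'}\,U$, where $k'$ is uniform on $\{0,\dots,n\}^2$ and $U$ is an independent uniform unit vector in $\R^n$.

Fix $\bx\in\cT$ and put $k_j:=\max\{0,\lceil\psi_j(x_j)-\tau_j\rceil\}$. Since $\psi_j(x_j)-\tau_j=K_j+\frac12\log\ell_j$, we have $k_j\le C\sqrt{n\log n}$ and $\Omega(k)\le\Omega(K)+C\log n$. There is $z\in\R^2$ with $z_j\ge\sqrt{2k_j}$ and $\frac12z\tp\bS^{-1}z=\Omega(k)$, namely $z_j=\max\{\sqrt{2k_j},\rho\sqrt{2k_{3-j}}\}$.

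With $\hat\bS=\bx\bx\tp/n$, the vector $\bx U\in\R^2$ has density
\[
\frac{n-2}{2\pi n\sqrt{\det\hat\bS}}\Big(1-\frac{y\tp\hat\bS^{-1}y}n\Big)^{(n-4)/2}.
\]
On the square $z+[0,n^{-1/2}]^2$, this is at least $n^{-C}e^{-\Omega(k)}$, because $\norm y^2\le C\sqrt{n\log n}$ and $\norm{\hat\bS-\bS}\le C\sqrt{(\log n)/n}$. If $k'=k$ and $\bx U$ lies in this square, then $\norm{x_j-W_j}^2=n+o(n)$ and
\[
\psi_j(x_j-W_j)=\psi_j(x_j)-\sqrt{2k_j}\ip{x_j}U+k_j\le\psi_j(x_j)-k_j\le\tau_j .
\]
Lemma~\ref{lem:private} now gives $p(\bx)\ge n^{-C}e^{-\Omega(K)}$. If $\log M_0\ge\Omega(K)+(C+1)\log n$, then $\bx$ is missed with probability at most $e^{-n}$. This gives the upper bound in~\eqref{eq:zero}.

\subsection{Final Steps}
If $\log M_j=nR_j^*+L_j\sqrt n+O(1)$, then $\Omega(K)/\sqrt n$ converges in law to $\Omega(G_1-L_1,G_2-L_2)$. For a point in the right side of~\eqref{eq:zeroregion} and $\delta>0$, the upper bound in~\eqref{eq:zero} shows that $(L_0+\delta,L_1,L_2)$ is achievable. Conversely, an achievable point has $L_0\ge0$. Enlarging each message length by $\delta\sqrt n$ and using the lower bound in~\eqref{eq:zero} gives
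\[
\Pr\{\Omega(G_1-L_1-\delta,G_2-L_2-\delta)>L_0+2\delta\}\le\eps .
\]
Let $\delta\downarrow0$. The right side of~\eqref{eq:zeroregion} is closed by Fatou's lemma, so Theorem~\ref{thm:zero} follows.

\section{Conclusion}\label{sec:end}
At every boundary tuple with positive common rate, we found the optimal message length of the Gaussian Gray--Wyner problem up to a bounded term. We also found the second-order region at zero common rate.

At that last tuple, our bounds agree up to $O(\log n)$ but do not identify the coefficient of $\log n$. In addition, the constants in Theorem~\ref{thm:main} are not uniform near the interfaces, where the coefficient jumps. Describing these transitions, and treating discrete sources, are natural next problems.

\section*{Declaration of AI Usage}
The results and the text of this paper were produced by an AI model.

\appendices
\section{Proof of Lemma~\ref{lem:alg}}\label{app:alg}
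In the curved regime, $\bN$ has diagonal $(N_1,N_2)$ and correlation $r$. The defining inequalities are equivalent to $0<r<\min\{u,1/u\}$. Hence $\bN\succ0$ and $\lambda_j\in(0,1)$. Inverting $\bN$ gives the first identity in~\eqref{eq:t} with $t=(1-r^2)\sqrt{N_1N_2}/(r\nu_1\nu_2)$. Furthermore,
\[
1-\lambda_1=\frac{r(u-r)}{1-r^2},\qquad \mu=\frac{(u-r)(1-ru)}{u(1-r^2)}>0 .
\]
So $t\lambda_1(1-\lambda_1)/\mu=tru/(1-r^2)=N_1/\nu_1^2$, and the case $j=2$ is symmetric. By the Sherman--Morrison formula, $2g_{12}=[\bS^{-1}-\bN^{-1}]_{12}$ is a nonzero multiple of $(\nu_1-\rho\nu_2)(\nu_2-\rho\nu_1)>0$.

In the sum-rate regime, $\bG=0$ and $2g_{12}=-\rho/(1-\rho^2)$. The matrix $\bS-\bN$ is positive definite or equals $\bnu\bnu\tp$. In the one-source regime, $\nu_2=\rho\nu_1$ gives $z\tp\bN^{-1}z=z_1^2/N_1+(z_2-\rho z_1)^2/(1-\rho^2)$. Thus $\bG\bnu=0$ and $\bg=\diag(\frac12,0)$.

In all regimes, $\bG$ has rank at most one and $\bG(\bS-\bN)=0$. Hence $\tr(\bG\bS)=\tr(\bG\bN)=1-\mu$, and $2\bg\bS=I_2-\bG\bS$ has eigenvalues $1$ and $\mu$. It follows that $\tr(\bg\bS)=(\lambda_1+\lambda_2)/2$ and that $T$ has variance $2n\tr((\bg\bS)^2)=nV$. Finally, the logarithm of the left side of~\eqref{eq:lr} is
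\[
nR_0^*+\tfrac12\tr(\bS^{-1}\bx\bx\tp)-\tfrac12\tr\big(\bN^{-1}(\bx-\mathbf w)(\bx-\mathbf w)\tp\big).
\]
Substituting $\bN^{-1}=\bG+\diag(\lambda_1/N_1,\lambda_2/N_2)$ and $\bG\mathbf w=0$ gives~\eqref{eq:lr}.

\section{Proofs of Lemmas~\ref{lem:private} and~\ref{lem:local}}\label{app:cover}
\subsection{Proof of Lemma~\ref{lem:private}}
Drop the index $j$. Write $\norm y^2=n\Theta$, and put $k:=\frac n2\log(\Theta/D)$ and $k_0:=\log M-\frac12\log\ell$. The inequality $\log x\le x-1$ gives $k-k_0\le\psi(y)-\tau\le\sqrt\ell$. So it suffices to prove the lower bound $c\min\{1,e^{k_0-k}\}$.

One codeword covers $y$ with probability $p_1=\Pr\{\omega\ge z\}$, where $\omega$ is a coordinate of a uniform unit vector and
\[
z=\frac{\Theta+\sigma^2-D}{2\sigma\sqrt\Theta},\qquad 1-z^2=\frac D\Theta\Big(1-\frac{(\Theta-D-\sigma^2)^2}{4D\sigma^2}\Big).
\]
The number $z$ increases with $\Theta$ when $\Theta>\sigma^2-D=N-2D+o(1)$, which holds in the range of the lemma. We may therefore assume $k_0\le k\le k_0+\sqrt\ell$.

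Then $|k-\ell|\le\sqrt\ell$, so $|\Theta-D-\sigma^2|=D|e^{2k/n}-e^{2\ell/n}|\le C\sqrt\ell/n$. Since $\sigma^2\ge2D\ell/n$, we get $1-z^2\ge e^{-2k/n}(1-C/n)$. In particular, $z^2\le C\ell/n$ and $1-z^2\ge c$. On the interval $[|z|,|z|+(n\ell)^{-1/2}]$, we thus have $1-\omega^2\ge e^{-2k/n}(1-C/n)$. The density of $\omega$ is at least $c\sqrt n(1-\omega^2)^{n/2}$, so $p_1\ge c\ell^{-1/2}e^{-k}$. Finally,
\[
1-(1-p_1)^M\ge\tfrac12\min\{1,Mp_1\}\ge ce^{k_0-k}.
\]

\subsection{Proof of Lemma~\ref{lem:local}}
Under $P_{\bW|\bx}$, the residual $\mathbf Y=\bx-\bW$ is Gaussian with mean $\bar{\mathbf y}=\bN\bS^{-1}\bx$. Its columns are independent with covariance $\mathbf S=(\bS-\bN)\bS^{-1}\bN$. The range of $\mathbf S$ contains $\bnu$, so $\mathbf S\succeq\delta^2\bnu\bnu\tp$ for a constant $\delta>0$. Let $\Pi$ be the projection onto the plane spanned by $x_1,x_2$. We can write
\[
Y_j=Y_j^0+\delta\nu_j\xi,
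\]
where $\xi$ is standard Gaussian in this plane and $\mathbf Y^0$ is Gaussian and independent of $\xi$.

We have $\E\norm{Y_j^0}^2=nN_j+O(1+\sqrt n\norm\bD)$, the variance of $\norm{Y_j^0}^2$ is $O(n)$, and $\E\norm{\Pi Y_j^0-\bar y_j}^2=O(1)$. So, with probability at least $1/2$, both $j$ satisfy
\[
|\psi_j(Y_j^0)|\le C\sqrt n(1+\norm\bD),\qquad \norm{\Pi Y_j^0-\bar y_j}\le C .
\]
Fix such a $\mathbf Y^0$. On $\cT$, the Gram matrix of $\bar y_1,\bar y_2$ has both eigenvalues of order $n$. Expanding the squares gives
\[
\Psi(\xi):=n^{-1/2}\big(\psi_1(Y_1),\psi_2(Y_2)\big)\tp=\mathbf a+\mathbf B\xi+\mathbf d\norm\xi^2/\sqrt n,
\]
with $\norm{\mathbf a}\le C(1+\norm\bD)$ and $\norm{\mathbf B},\norm{\mathbf B^{-1}},\norm{\mathbf d}\le C$.

Consider the centered disc of radius $C'(1+\norm\bD)=O(\sqrt{\log n})$, with $C'$ a large constant. For each $\zeta\in[-L',L']^2$, the map $\xi\mapsto\mathbf B^{-1}(\zeta-\mathbf a-\mathbf d\norm\xi^2/\sqrt n)$ sends this disc into itself, and so has a fixed point. Hence the image of the disc under $\Psi$ contains $[-L',L']^2$. Since $\Psi$ is $C$-Lipschitz on the disc, each Borel set $E\subset[-L',L']^2$ has a preimage of area at least $c|E|$ there. The density of $\xi$ on the disc is at least $ce^{-C\norm\bD^2}$. Rescaling by $\sqrt n$ proves the lemma.

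\section{Proof of Proposition~\ref{prop:balls}}\label{app:balls}
Put $q:=1/b$, $v:=v_n(\sqrt{nD})$ and $\ell:=1+\log M$. We may assume that the set $\cC$ of centers has exactly $M$ elements. For $S\subset\cC$, let $F_S$ be $H_s$ applied to the indicator of the union of the balls centered in $S$, and let $\Lambda(S):=\int F_S^q$. Abbreviate $F:=F_\cC$, $F_z:=F_{\{z\}}$ and $\Lambda:=\Lambda(\cC)$.

We have $\Lambda=\int_Ah$, where $h:=H_s(F^{q-1})$. The plan is to show that, if $\Lambda$ is large, then $\log h$ has average slope of order $\sqrt\ell$ along one fixed direction in each ball. This forces a constant fraction of $\int_Ah$ onto a set of volume $O(Mv/\sqrt\ell)$.

\subsection{Bounds from a Single Ball}
Let $B=\cB(0,\sqrt{naw})$. For each $y$,
\[
\frac{H_s\one_B(y)}{H_s\varphi_w(y)}=\E\big[e^{\norm G^2/(2w)}\one\{\norm G^2\le naw\}\big],
\]
where $G$ is Gaussian with covariance $\frac{ws}{w+s}I_n$ and some mean. After scaling, $\norm G^2$ is the sum of a $\chi^2_{n-1}$ variable and an independent variable. Its density is therefore at most $C(w+s)/(ws\sqrt n)$, and
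\begin{equation}\label{eq:ball}
H_s\one_B\le C(1+w)n^{-1/2}e^{an/2}H_s\varphi_w .
\end{equation}
By~\eqref{eq:vol}, $e^{an/2}\norm{\varphi_w}_{1/a}\le C(\sqrt n|B|)^a$.

Riesz's rearrangement inequality~\cite[Theorem~3.7]{ll} states that $\iint f(y)g(y-x)k(x)\,dx\,dy$ does not decrease when nonnegative $f,g,k$ are replaced by their symmetric decreasing rearrangements. By duality, a ball maximizes $\norm{H_s\one_E}_q$ among sets $E$ of given volume. Volumes at most $e^{\kappa n}v$ correspond to bounded $w$. Hence, with $\mathsf B:=C\,\mathsf G_n(a,b,s)\,n^{-(1-a)/2}$,
\begin{align}
\norm{H_s\one_E}_q&\le\mathsf B|E|^a\qquad\text{if }|E|\le e^{\kappa n}v,\label{eq:A1}\\
\norm{\min\{F_z,F_{z'}\}}_q&\le\mathsf Bv^ae^{-c_1\norm{z-z'}^2}.\label{eq:A2}
\end{align}
For~\eqref{eq:A2}, use~\eqref{eq:ball} with $w=D/a$, and bound the minimum by the geometric mean of the two Gaussian functions. This gives $c_1=1/(8(w+s))$. Our goal is
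\begin{equation}\label{eq:goal}
\Lambda^b\le C\mathsf B(Mv/\sqrt\ell)^a .
\end{equation}

\subsection{Reduction to an Extremal Set of Centers}
Fix $\beta\in(1,a/b)$. Let $S_0$ maximize $\Lambda(S)/|S|^\beta$ over nonempty $S\subset\cC$, and put $m=|S_0|$. If~\eqref{eq:goal} holds for $S_0$, then it holds for $\cC$ with a larger constant. Indeed, $\Lambda\le(M/m)^\beta\Lambda(S_0)$, and
\[
\Big(\frac mM\Big)^{a-\beta b}\Big(\frac\ell{1+\log m}\Big)^{a/2}\le\Big(\frac mM\Big)^{a-\beta b}\Big(1+\log\frac Mm\Big)^{a/2}\le C .
\]
Replacing $\cC$ by $S_0$, we may assume
\begin{equation}\label{eq:extremal}
\Lambda(S)\le(|S|/M)^\beta\Lambda\qquad\text{for all }S\subset\cC .
\end{equation}
We may assume that $M$ exceeds a large constant, since otherwise~\eqref{eq:A1} gives~\eqref{eq:goal}. There is also nothing to prove unless
\begin{equation}\label{eq:large}
\Lambda^b\ge\mathsf B(Mv/\sqrt\ell)^a\ge\mathsf Bv^a .
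\end{equation}

\subsection{A Small Net for the Centers}
We use a ball-growing argument. Put $\varrho:=\sqrt{4\ell/c_1}$ and fix $z_0\in\cC$. For $k\ge0$, let $I_k:=\cC\cap\cB(z_0,k\varrho)$, $O_k:=\cC\setminus I_k$ and $x_k:=|I_k|/M\ge1/M$. Since $F\le F_{I_k}+F_{O_k}$ for every $k$,
\[
F\le\max\{F_{I_{k+1}},F_{O_k}\}+\min\{F_{O_{k+1}},F_{I_k}\}.
\]
The minimum is at most the sum of $\min\{F_z,F_{z'}\}$ over $z\in I_k$ and $z'\in O_{k+1}$. These pairs are at distance at least $\varrho$. By~\eqref{eq:A2} and~\eqref{eq:large}, the sum has $L^q$ norm at most $M^{-2}\Lambda^b$. Together with~\eqref{eq:extremal}, this yields
\[
1\le\big(x_{k+1}^\beta+(1-x_k)^\beta\big)^b+M^{-2}.
\]
Thus $x_{k+1}^\beta\ge x_k-qM^{-2}\ge x_k/2$. By induction, $\log(1/x_k)\le\beta^{-k}\ell+\frac{\log2}{\beta-1}$ for every choice of $z_0$.

Let $k\ge1$ be a constant, chosen below. Take a maximal subset $\hat\cC\subset\cC$ with pairwise distances greater than $2k\varrho$, and let $\hat z$ be a point of $\hat\cC$ nearest to $z$. The balls of radius $k\varrho$ around $\hat\cC$ are disjoint, so
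\begin{equation}\label{eq:net}
\log|\hat\cC|\le\beta^{-k}\ell+\frac{\log2}{\beta-1},\qquad \norm{z-\hat z}\le2k\varrho\quad(z\in\cC).
\end{equation}

\subsection{An Exchangeable Pair}
Draw $Y$ with density $F^q/\Lambda$. Given $Y=y$, draw $X$ and $X'$ independently with density $\one_A(x)\phi_s(y-x)/F(y)$. Then $X$ has density $\one_Ah/\Lambda$. Let $Z,Z'\in\cC$ be the centers nearest to $X,X'$. We record four facts.

First, H\"older's inequality and~\eqref{eq:A1} give, for $E\subset A$,
\begin{equation}\label{eq:F1}
\Pr\{X\in E\}=\Lambda^{-1}\int F^{q-1}H_s\one_E\le\Lambda^{-b}\mathsf B|E|^a .
\end{equation}

Second, $F_zF_{z'}\le F\min\{F_z,F_{z'}\}$. So H\"older's inequality, \eqref{eq:A2} and~\eqref{eq:large} give
\[
\Pr\{Z=z,Z'=z'\}\le\Lambda^{-1}\int F^{q-2}F_zF_{z'}\le e^{-c_1\norm{z-z'}^2}.
\]
A union bound over the $M^2$ pairs yields
\begin{equation}\label{eq:F2}
\E\norm{Z-Z'}^2\le C\ell .
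\end{equation}

Third, for $\zeta\in\R^n$, H\"older's inequality gives
\[
\E e^{\ip\zeta{Y-X}}=e^{s\norm\zeta^2/2}\Lambda^{-1}\int F(y)^{q-1}F(y-s\zeta)\,dy\le e^{s\norm\zeta^2/2}.
\]
By the Cauchy--Schwarz inequality, $\E e^{\ip\zeta{X-X'}}\le e^{2s\norm\zeta^2}$. The Chernoff and union bounds then show that, for any finite nonempty set $\mathcal U$ of unit vectors,
\begin{equation}\label{eq:F3}
\E\max_{\zeta\in\mathcal U}\ip\zeta{X-X'}^2\le C(1+\log|\mathcal U|).
\end{equation}

Fourth, differentiating the Gaussian kernel (Tweedie's formula) gives $\E[Y-X\mid X]=s\nabla\log h(X)$ and $\E[X'-Y\mid Y,X]=s\nabla\log F(Y)$. Moreover,
\[
\E[\nabla\log F(Y)\mid X]=\frac{H_s(F^{q-2}\nabla F)}{h}(X)=\frac{\nabla\log h(X)}{q-1}.
\]
These operations are justified because $A$ is bounded, so that $F$ has Gaussian decay and $\nabla\log F$ grows at most linearly. Adding the two conditional means gives
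\begin{equation}\label{eq:F4}
\E[X'-X\mid X]=\frac s{1-b}\nabla\log h(X).
\end{equation}

\subsection{A Lower Bound on the Drift}
We first show that $X'$ is often far from $Z$. Put $\delta:=(\beta-1)b/3$, and define the lists
\[
\mathcal J(x):=\{z\in\cC:\norm{x-z}^2\le nD+2D\delta\log M\}.
\]
Each enlarged ball has volume at most $vM^\delta$, so $\int|\mathcal J(x)|\,dx\le vM^{1+\delta}$. Hence $E:=\{x\in A:|\mathcal J(x)|>M^{2\delta}\}$ has volume at most $vM^{1-\delta}$. By~\eqref{eq:F1} and~\eqref{eq:large}, $\Pr\{X'\in E\}\le(\sqrt\ell M^{-\delta})^a$.

Next, $\Pr\{Z=z\mid Y,X'\}\le F_z(Y)/F(Y)$. By Jensen's inequality and~\eqref{eq:extremal},
\[
\E\max_z\frac{F_z(Y)}{F(Y)}\le\Big(\sum_z\frac{\Lambda(\{z\})}\Lambda\Big)^b\le M^{(1-\beta)b}=M^{-3\delta}.
\]
For large $M$, we conclude that $\Pr\{Z\in\mathcal J(X')\}\le(\sqrt\ell M^{-\delta})^a+M^{-\delta}\le\frac12$.

Now use the identity
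\[
2\ip{Z-Z'}{X-X'}=\big(\norm{X'-Z}^2-\norm{X'-Z'}^2\big)+\big(\norm{X-Z'}^2-\norm{X-Z}^2\big).
\]
Both brackets are nonnegative, because $Z,Z'$ are nearest centers. The first exceeds $2D\delta\log M$ when $Z\notin\mathcal J(X')$. So there is a constant $c_2>0$ with
\[
\E\ip{Z-Z'}{X-X'}\ge c_2\ell .
\]

The vector $\hat Z-\hat Z'$ takes at most $|\hat\cC|^2$ values. By the Cauchy--Schwarz inequality, \eqref{eq:net}, \eqref{eq:F2} and~\eqref{eq:F3},
\[
\big|\E\ip{\hat Z-\hat Z'}{X-X'}\big|\le Ck\sqrt\ell\,\sqrt{\beta^{-k}\ell+1},
\]
where $C$ does not depend on $k$. Choose first $k$ and then the lower bound on $M$ so large that this is at most $c_2\ell/2$. Subtracting, and using the exchangeability of $(X,X')$, we obtain
\begin{equation}\label{eq:drift}
\E\,\Upsilon\ge c_2\ell/4,\qquad\text{where }\Upsilon:=\ip{Z-\hat Z}{X-X'}.
\end{equation}
Since $k$ is now fixed, $\norm{z-\hat z}\le C\sqrt\ell$. The vector $Z-\hat Z$ takes at most $M$ values, so~\eqref{eq:F3} also gives $\E\,\Upsilon^2\le C\ell^2$.

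\subsection{Integration Along Lines}
Let $A_z$ be the set of points of $A$ whose nearest center is $z$. It is the intersection of $\cB(z,\sqrt{nD})$ with a Voronoi cell, and hence convex. For $\xi>0$, \eqref{eq:F4} gives
\[
\E[\Upsilon\one\{h(X)\le\xi\}]=-\frac s{(1-b)\Lambda}\sum_{z\in\cC}\int_{A_z}\ip{z-\hat z}{\nabla\min\{h,\xi\}}\,dx .
\]
Each line parallel to $z-\hat z$ meets $A_z$ in an interval. The integral over that interval is at most $\norm{z-\hat z}\xi$ in absolute value, because $0\le\min\{h,\xi\}\le\xi$. By~\eqref{eq:vol}, the projection of $A_z$ along this direction has $(n-1)$-dimensional volume at most $Cv$. Therefore
\[
\E[\Upsilon\one\{h(X)\le\xi\}]\le C\sqrt\ell\,\xi Mv/\Lambda .
\]
Take $\xi:=c_3\sqrt\ell\,\Lambda/(Mv)$, with $c_3>0$ so small that the right side is at most $c_2\ell/8$. Let $E_\xi:=\{x\in A:h(x)>\xi\}$. By~\eqref{eq:drift} and the Cauchy--Schwarz inequality,
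\[
c_2\ell/8\le\E[\Upsilon\one\{X\in E_\xi\}]\le C\ell\sqrt{\Pr\{X\in E_\xi\}}.
\]
Thus $\Pr\{X\in E_\xi\}\ge c$. On the other hand, $\int_Ah=\Lambda$ implies $|E_\xi|\le\Lambda/\xi=Mv/(c_3\sqrt\ell)$. Applying~\eqref{eq:F1} to $E_\xi$ gives~\eqref{eq:goal}, and the proposition is proved.

\section{Proof of Lemma~\ref{lem:anti}}\label{app:anti}
Normalize $\norm{f_j}_\infty=1$. We may assume $\norm{f_1}_1\norm{f_2}_1>e^{-\kappa n}$. For $0\le k\le n$, we have $v_k(\sqrt{2n})\le e^n(2\pi)^{k/2}\le C^n$. In particular $\norm{f_j}_1\le C^n$, so both probability densities $f_j/\norm{f_j}_1$ are bounded by $C^n$.

Let $k=\lfloor n/2\rfloor$. Draw $U_1,\dots,U_k$ from the first density and $Y$ from the second, all independently. We must show that $p:=\Pr\{T(U_1,Y)\in I\}\le C/\sqrt n$. By Jensen's inequality,
\[
p^k\le\Pr\{T(U_i,Y)\in I\text{ for all }i\le k\}.
\]
Fix the $U_i$ and one of the $2n+1$ possible values of $\lfloor\norm y^2\rfloor$. Since $g_{12}\ne0$, the condition $T(U_i,y)\in I$ confines $\ip{U_i}y$ to an interval of length $C$. Let $d_i$ be the distance from $U_i$ to the span of $U_1,\dots,U_{i-1}$. The points $y\in\cB(0,\sqrt{2n})$ meeting all $k$ conditions have volume at most $C^kv_{n-k}(\sqrt{2n})/\prod_id_i$. Hence $p^k\le C^n\E\prod_id_i^{-1}$.

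Given $U_1,\dots,U_{i-1}$, and for $0<z\le1$, the event $d_i\le z\sqrt n$ has probability at most
\[
C^nv_{i-1}(\sqrt{2n})\,v_{n-i+1}(z\sqrt n)\le(Cz)^{n/2}.
\]
As $n\ge4$, this probability is at most $\min\{1,(Cz)^2\}$. So the conditional mean of $d_i^{-1}$ is at most $C/\sqrt n$, and $p^k\le C^nn^{-k/2}$. Since $n\le3k$, the lemma follows.

\end{document}
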